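\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\Tpq}{T_{p,q}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Negative-definite fillings of torus knot surgeries]{Negative-definite fillings of torus knot surgeries: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Owens and Strle found the least positive slope for which surgery on a positive torus knot bounds a negative-definite four-manifold, and showed that at this slope some spin$^c$ structure always fails to extend. We give a short proof of their theorem. The analysis of lattice embeddings is replaced by one application of Bessel's inequality, whose equality case gives the statement about spin$^c$ structures.
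\end{abstract}

\maketitle

\section{Introduction}

Donaldson's theorem \cite{d} says that if a smooth closed oriented four-manifold is positive-definite, then its intersection form is the standard lattice $\zz^N$; no assumption on the fundamental group is needed. Hence a rational homology sphere which bounds a positive-definite plumbing can bound a negative-definite manifold only if the lattice of the plumbing embeds in some $\zz^N$. In this way one sees that $+1$ surgery on the right-handed trefoil has no negative-definite filling. Large surgeries on any knot $K\subset S^3$ do have such fillings, and Owens and Strle \cite{os} introduced the threshold
$$m(K)=\inf\{r\in\qq_{>0}\mid S^3_r(K)\text{ bounds a negative-definite four-manifold}\}.$$
(Four-manifolds are smooth, compact and oriented, and those with $b_2=0$ count as definite.)

In Section \ref{sec:torus} we reprove their computation of $m$ for torus knots \cite[Theorem 2]{os}. Fix coprime integers $p>q>0$, and let $n$ be the number of divisions performed by the Euclidean algorithm on $p$ and $q$. Write $q^*$ for the least positive inverse of $q$ modulo $p$, and $p^*$ for the least positive inverse of $p$ modulo $q$.

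\begin{maintheorem}[Owens--Strle]\label{thm:main}
The positive torus knot $\Tpq$ has
$$m(\Tpq)=\begin{cases}
pq-q/p^* & \text{for $n$ even,}\\
pq-p/q^* & \text{for $n$ odd.}
\end{cases}$$
Surgery on $\Tpq$ with slope $m(\Tpq)$ has a negative-definite filling, and for every such filling there is a spin$^c$ structure on the boundary which does not extend. Negative torus knots have $m(T_{p,-q})=0$.
\end{maintheorem}

The case $q=2$ goes back to Lisca and Stipsicz \cite{ls}. The proof in \cite{os} expresses all the weights of a three-legged plumbing in terms of the continued fraction of $p/q$. It then finds the extremal embedding in $\zz^N$ vertex by vertex, builds a filling by Kirby calculus, and uses a recursive description of the embeddings to deal with spin$^c$ structures. The lower bound on $m$ can also be deduced from a lemma of Lecuona and Lisca \cite[Lemma 3.3]{ll}, proved by induction with Riemenschneider's point rule, or from the more general embedding inequality of Issa and McCoy \cite[Theorem 6]{im}. The proof of that inequality truncates each leg to one of two normal forms, expands a bordered determinant, and estimates the result case by case.

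We use the same plumbing as \cite{os} and the same pigeonhole argument at its central vertex as \cite{ll,im}. What is new is the proof of the lattice estimate, Lemma \ref{lem:key}, whose statement is implicit in \cite{im}. It rests on the observation that a unit vector which pairs nontrivially with the first vertex of a leg pairs nontrivially with \emph{every} Gram--Schmidt vector of that leg. This takes a few lines, has no cases, and yields both the lower bound and the assertion about spin$^c$ structures. No weight on any leg has to be computed. The filling is obtained from a pair of complementary fibres, by a version of an argument of Lecuona \cite{lec}; for negative torus knots we use crossing changes as in \cite{os}. Apart from Donaldson's theorem we assume only standard facts about continued fractions, Seifert fibrations and surgery diagrams.

\section{Continued fractions and linear chains}\label{sec:chains}

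This section contains the arithmetic that we need. The first lemma accounts for the parity of $n$ in Theorem \ref{thm:main}.

\begin{lemma}\label{lem:parity}
If $q>1$ then
$$\frac{q^*}{p}+\frac{p^*}{q}=1+\frac1{pq}.$$
The smaller summand on the left is $p^*/q$ when $n$ is even and $q^*/p$ when $n$ is odd.
\end{lemma}

\begin{proof}
The integer $qq^*+pp^*$ is congruent to $1$ modulo $pq$ and lies strictly between $1$ and $2pq$, so it equals $pq+1$. Let $p'/q'$ be the penultimate convergent of the ordinary continued fraction of $p/q$. Then $pq'-qp'=(-1)^n$, and since the last partial quotient is at least $2$ we have $p'\le p/2$ and $q'\le q/2$. Thus $p^*=q'$ for $n$ even and $q^*=p'$ for $n$ odd. The summand in question is therefore at most $1/2$, while the sum exceeds $1$.
\end{proof}

For a rational number $x\in(0,1)$, write
$$1/x=[a_1,\dots,a_l]^-=a_1-1/(a_2-\cdots-1/a_l)$$
with integers $a_i\ge2$. An \emph{$x$-chain} in a lattice is a sequence of vectors $v_1,\dots,v_l$ with $v_i\cdot v_i=a_i$, $v_i\cdot v_{i+1}=-1$, and $v_i\cdot v_j=0$ for $|i-j|>1$.

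The numerators $s_k$ of the convergents $[a_1,\dots,a_k]^-$ are given by
$$s_{-1}=0,\qquad s_0=1,\qquad s_k=a_ks_{k-1}-s_{k-2},$$
and they increase strictly. The denominators $t_k$, with $t_0=0$, satisfy the usual identity $t_ks_{k-1}-t_{k-1}s_k=1$. Dividing by $s_{k-1}s_k$ and summing gives
\begin{equation}\label{eq:sum}
x=\sum_{k=1}^l\frac1{s_{k-1}s_k}.
\end{equation}
Given an $x$-chain, set
$$u_k=s_0v_1+s_1v_2+\dots+s_{k-1}v_k\qquad(1\le k\le l).$$
The recursion for $s_k$ says that $u_k\cdot v_j=0$ for $j<k$ and that $u_k\cdot v_k=s_k$. So the $u_k$ are an orthogonal basis of the real span of the chain, and
\begin{equation}\label{eq:norm}
u_k\cdot u_k=s_{k-1}s_k.
\end{equation}

\begin{lemma}\label{lem:key}
Let $v_1,\dots,v_l$ be an $x$-chain in $\zz^N$, and let $e\in\zz^N$ be a unit vector with $e\cdot v_1\ne0$. Then the orthogonal projection $e'$ of $e$ to the real span of the chain has $|e'|^2\ge x$.
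\end{lemma}

\begin{proof}
We claim that none of the integers $e\cdot u_k$ is zero. This holds for $u_1=v_1$. If it holds for some $k<l$, then
$$0<|e\cdot u_k|\le|u_k|=\sqrt{s_{k-1}s_k}<s_k,$$
so $s_k$ does not divide $e\cdot u_k$. Hence $e\cdot u_{k+1}=e\cdot u_k+s_k(e\cdot v_{k+1})$ is nonzero, and the claim follows by induction. Now \eqref{eq:norm} and \eqref{eq:sum} give
\[
|e'|^2=\sum_{k=1}^l\frac{(e\cdot u_k)^2}{s_{k-1}s_k}\ge\sum_{k=1}^l\frac{1}{s_{k-1}s_k}=x.\qedhere
\]
\end{proof}

\section{Torus knots}\label{sec:torus}

We now prove Theorem \ref{thm:main}, leaving negative torus knots and the unknot to the end. Suppose that $q>1$. Let $\alpha<\beta$ be the two numbers $q^*/p$ and $p^*/q$, and put
$$\mu=pq-\frac1\alpha>0.$$
By Lemma \ref{lem:parity}, $\mu$ is the value claimed for $m(\Tpq)$, and $\alpha+\beta=1+1/pq$.

\begin{proposition}\label{prop:lower}
For $0<r<\mu$, the manifold $S^3_r(\Tpq)$ has no negative-definite filling.
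\end{proposition}

\begin{proposition}\label{prop:filling}
The manifold $S^3_\mu(\Tpq)$ has a negative-definite filling.
\end{proposition}

\begin{proposition}\label{prop:spinc}
For every negative-definite filling $W$ of $S^3_\mu(\Tpq)$, the restriction $H^2(W;\zz)\to H^2(\partial W;\zz)$ fails to be surjective.
\end{proposition}

Let $Y(w;x_1,\dots,x_k)$ be the result of surgery on a $w$-framed unknot and $k$ of its meridians, where the meridians have coefficients $1/x_1,\dots,1/x_k$. A Rolfsen twist \cite[\S5.3]{gs} shows that adding $1$ to both $w$ and one of the $x_i$ does not change the manifold. It is Seifert fibred over $S^2$, the orders of the exceptional fibres being the denominators of the $x_i$; for $k\le2$ it is a union of two solid tori. Any further meridian $h$ is a regular fibre.

Put $\varepsilon=w-\sum x_i$. From the linking matrix we read off that $h$ generates the rational first homology, subject only to $\varepsilon h=0$. If $\varepsilon\neq0$, the matrix also shows that two regular fibres have linking number $-1/\varepsilon$, and that the order of the integral first homology is $|\varepsilon|$ times the product of the denominators.

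\begin{lemma}[Moser \cite{moser}]\label{lem:seifert}
For $r\ne pq$ we have $S^3_r(\Tpq)=Y\bigl(1;\alpha,\beta,-\frac1{pq-r}\bigr)$.
\end{lemma}

\begin{proof}
The manifold $Y(1;\alpha,\beta)$ has $\varepsilon=-1/pq$. It is thus a union of two solid tori with trivial first homology, that is, $S^3$. Its exceptional fibres have orders $p$ and $q$, and its regular fibres have linking number $+pq$. So $h$ is the positive torus knot $\Tpq$, and the slope $r$ on $\Tpq$ appears in the diagram as the coefficient $r-pq$ on $h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Suppose that $0<r\le\mu$ and that $W$ is a negative-definite filling of $S^3_r(\Tpq)$. We show that $r=\mu$. Put $\gamma=1-1/(pq-r)$. Then $1-\alpha\le\gamma<1$, and $\gamma=1-\alpha$ only if $r=\mu$. Since $\alpha+\beta>1$ and $\beta>\alpha$, it follows that
\begin{equation}\label{eq:pairs}
\text{any two of $\alpha,\beta,\gamma$ have sum at least $1$, with equality only if $r=\mu$.}
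\end{equation}

By Lemma \ref{lem:seifert} we have $S^3_r(\Tpq)=Y(2;\alpha,\beta,\gamma)$. Slam-dunks \cite[\S5.3]{gs} exhibit this as the boundary of a star-shaped plumbing $P$, whose central vertex $v_0$ has square $2$ and whose legs are an $\alpha$-chain, a $\beta$-chain and a $\gamma$-chain. On each leg $v_0\cdot u_k=-1$ for all $k$. Hence, by \eqref{eq:sum} and \eqref{eq:norm}, the component of $v_0$ orthogonal to the legs has square
$$2-\alpha-\beta-\gamma=\frac1{pq-r}-\frac1{pq}>0,$$
and $P$ is positive-definite. So is the closed manifold $Z=P\cup(-W)$, because the gluing is along a rational homology sphere. Donaldson's theorem gives
$$H_2(P;\zz)\subset H_2(Z;\zz)/\mathrm{Tors}=\zz^N.$$

Having square $2$, the vector $v_0$ is a sum of two unit vectors of $\zz^N$. The first vertex of each of the three legs pairs nontrivially with at least one of them. So some unit vector $e$ pairs nontrivially with the first vertices of two legs, say an $x$-chain and a $y$-chain. Let $e'$ and $e''$ be the projections of $e$ to the spans of these legs, which are orthogonal to each other. Bessel's inequality, Lemma \ref{lem:key} and \eqref{eq:pairs} give
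\begin{equation}\label{eq:bessel}
1=|e|^2\ge|e'|^2+|e''|^2\ge x+y\ge1.
\end{equation}
Thus equality holds throughout, and $r=\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:filling}]
By Lemma \ref{lem:seifert} and a Rolfsen twist,
$$S^3_\mu(\Tpq)=Y(0;\alpha,-\alpha,\beta-1).$$
A manifold $Y(0;x_1,\dots,x_k)$ is obtained from $S^2\times S^1$ by surgery on $k$ circle fibres. Therefore $S^3_\mu(\Tpq)$ is the fibre sum of
$$M=Y(0;\alpha,-\alpha)\quad\text{and}\quad L=Y(0;\beta-1):$$
one removes a neighbourhood $D^2\times S^1$ of a regular fibre from each, and identifies the boundaries by a reflection of $D^2$ times the identity.

Both $M$ and $L$ are unions of two solid tori. Since $M$ has $\varepsilon=0$, it is $S^1\times S^2=\partial(S^1\times B^3)$, and its regular fibre generates $H_1(S^1\times B^3;\qq)$. Since $L$ has $\varepsilon\ne0$, it is a lens space or $S^3$, and so bounds a negative-definite linear plumbing or ball $X$. Glue $S^1\times B^3$ to $X$ along the two copies of $D^2\times S^1$. The resulting manifold $W$ has boundary $S^3_\mu(\Tpq)$, and
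$$H_*(W,X;\qq)=H_*(S^1\times B^3,D^2\times S^1;\qq)=0.$$
So $W$ has the same rational intersection form as $X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spinc}]
We keep the notation of the proof of Proposition \ref{prop:lower}, with $r=\mu$. Equality in \eqref{eq:bessel} gives $e=e'+e''$ and $|e'|^2=x$. Suppose that $H^2(W;\zz)\to H^2(\partial W;\zz)$ is surjective. By the Mayer--Vietoris sequence, so is
$$H^2(Z;\zz)\to H^2(P;\zz)=\Hom(H_2(P;\zz),\zz).$$
Hence for each vertex of $P$ there is a homomorphism $\zz^N\to\zz$ taking the value $1$ on that vertex and $0$ on the others. Applying these to $e=e'+e''$ shows that $e'$ is an integer combination of vertices. This is impossible, since $0<|e'|^2<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The spin$^c$ structures on $W$ and on $\partial W$ form nonempty affine spaces over the respective groups $H^2$. So for positive torus knots with $q>1$ the theorem follows from Propositions \ref{prop:lower}, \ref{prop:filling} and \ref{prop:spinc}.

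The standard diagram of $K=T_{p,-q}$ has only negative crossings. Change some of them to get an unknot $U$, and encircle each changed crossing by a $(-1)$-framed circle having linking number zero with $U$. Blowing down these circles restores $K$. They are null-homologous in the complement of $U$, so for any integer $k>0$ their linking matrix in $S^3_{1/k}(U)=S^3$ is still $-I$, and surgery on them yields $S^3_{1/k}(K)$. Attaching $2$-handles to $B^4$ along them gives a negative-definite filling of $S^3_{1/k}(K)$. Hence $m(K)=0$.

Finally, if $q=1$ then $\Tpq=T_{p,-q}$ is the unknot, and $m=0$ agrees with the formula. The surgery is $S^1\times S^2$, which bounds $S^1\times B^3$. In any negative-definite filling the sphere $\{\mathrm{pt}\}\times S^2$ has square zero and is therefore torsion in homology, so the restriction map to $H^2(S^1\times S^2;\zz)=\zz$ vanishes.
\end{proof}

The same argument reproves the inequality of \cite[Theorem 6]{im} in full. If a unit vector pairs nontrivially with the first vectors of mutually orthogonal $x_i$-chains in $\zz^N$, then Lemma \ref{lem:key} and Bessel's inequality give $\sum x_i\le1$. Equality forces $e\cdot u_k=\pm1$ throughout, so in that case each of these pairings is $\pm1$.

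\end{document}
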